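# The price of ignorance beyond the exponent: exact orders of error for streaming source coding with side-information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Sahai showed that hiding the decoder's side-information from a streaming encoder can sharply reduce the exponent with which errors decay in the delay $\Delta$. Exponents leave a factor $2^{o(\Delta)}$ undetermined. For an informed encoder, we find the optimal error probability to within a constant factor, for every finite memoryless source and every nontrivial rate. It is of order $2^{-\rho R\Delta}$ or $\Delta^{-\rho/2}2^{-\rho R\Delta}$, according to an explicit criterion.

For an ignorant encoder that compresses encrypted data below the critical rate and serves all delays at once, the optimal order is $\Delta^{-3(1+r)/2}2^{-\Delta E_b(R)}$. Here $\rho$ and $r$ are the tilting parameters of the respective exponents. Finally, we give a stronger upper bound on the exponent of ignorant encoders. It shows that the Chang–Sahai bound is not tight at low rates for almost every source.

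## I. Introduction

Two refinements of the error exponent are familiar from block coding. For a nonsingular symmetric channel above the critical rate, the best error probability at block-length $n$ carries a prefactor $n^{-(1+r)/2}$, where $r$ is the magnitude of the slope of the exponent [6]. In lossless compression, a code that need not signal its own end saves about $\frac12\log n$ bits [7]. This paper asks what happens to these effects when symbols arrive one at a time and each has its own deadline.

Chang and Sahai [1] studied that streaming problem with side-information at the decoder. When the encoder also sees the side-information, they found the exact exponent with delay, building on Jelinek's analysis of buffer overflow [8]. When it does not, they gave an upper bound. For symmetric sources at low rates, their bound meets the exponent of sequential random binning [2], [3]. The main example is the compression of encrypted data [18]. Further developments include the thesis [4] and moderate-deviations results [5]. We know of no earlier determination of the prefactor in either setting.

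We sharpen each of the three main statements of [1].

- With an informed encoder, the prefactor is either constant or $\Delta^{-\rho/2}$. The second case arises when the side-information tells the decoder where a burst of atypical symbols ends.
- With an ignorant encoder and encrypted data, the prefactor is the cube of the block-coding one. Its origin is the $\frac32\log n$ correction to the extremal position of a branching random walk [13]–[15].
- For asymmetric sources, the exponent bound of [1] can be lowered by letting the atypical behavior vary with time.

Section II states the results and Section III gives an example. Sections IV and V treat informed and ignorant encoders. Section VI lists what is left unresolved, and the appendices contain the longer calculations.

## II. Notation, problem setup and main results

The pairs $(X_i,Y_i)$ are iid with law $p$ on finite alphabets, and both marginals are positive. Logarithms are binary. The letters $c,C$ denote positive constants that do not depend on the delay. We write $f\asymp g$ if $cg\le f\le Cg$ for all large $\Delta$.

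By time $t$, a rate-$R$ encoder has sent $\lfloor tR\rfloor$ bits. These are a function of $X_1^t$ if the encoder is *ignorant*, and of $(X_1^t,Y_1^t)$ if it is *informed*. A decoder with delay $\Delta$ estimates $X_i$ from $Y_1^{i+\Delta}$ and the bits sent by time $i+\Delta$. Common randomness is allowed.

For an encoder $\mathcal E$, let $P(\mathcal E,\Delta)$ be the supremum over $i$ of the least probability of error for $X_i$. It is nonincreasing in $\Delta$. Let $P_{ei}(\Delta)$ and $P_{si}(\Delta)$ be its infima over informed and ignorant encoders. As in [1], these infima let the encoder depend on $\Delta$. Put
$$E_{si}(R)=\limsup_{\Delta\to\infty}-\tfrac1\Delta\log P_{si}(\Delta).$$

### A. Review of the known exponents

Gallager's function is
$$E_0(\rho)=\log\sum_y p(y)\Big(\sum_x p(x|y)^{1/(1+\rho)}\Big)^{1+\rho}.$$
Let $M=\max_y|\{x:p(x,y)>0\}|$. If $H(X|Y)<R<\log M$, the equation $E_0(\rho)=\rho R$ has one positive root. Theorem 2 of [1] says that $P_{ei}(\Delta)=2^{-\rho R\Delta+o(\Delta)}$.

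For a joint law $Q$, write
$$h(Q)=H_Q(X|Y),\qquad D_x(Q)=D(Q_X\|p_X),\qquad D_y(Q)=D(Q\|p)-D_x(Q).$$
Theorem 3 of [1] bounds $E_{si}(R)$ by
$$E^u_{si}(R)=\inf\Big\{\tfrac1\alpha D_x(Q)+\min\{1,\tfrac1\alpha\}D_y(Q):\ \alpha>0,\ h(Q)>(1+\alpha)R\Big\}.\tag{1}$$

Call the source *additive* if $X=Y+S$ in a finite abelian group, with $Y$ uniform and $S$ independent of $Y$. Let $q_r$ be the distribution proportional to $p_S^{1/(1+r)}$. If $H(S)<R<H(q_1)$, there is one $r\in(0,1)$ with $H(q_r)=R$. By Corollary 1 of [1] and by [2], the exponent with delay is then the block exponent
$$E_b(R)=D(q_r\|p_S)=rR-E_0(r).$$

### B. Main results

**Theorem 1.** Let $H(X|Y)<R<\log M$, let $\rho>0$ solve $E_0(\rho)=\rho R$, and put $Z(y)=\sum_xp(x|y)^{1/(1+\rho)}$. Consider the conditions

- (A) $Z(y)$ does not depend on $y$;
- (B) every $p(\cdot|y)$ is uniform on its support.

Set $\gamma=0$ if (A) or (B) holds, and $\gamma=\rho/2$ otherwise. Then
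$$P_{ei}(\Delta)\asymp\Delta^{-\gamma}\,2^{-\rho R\Delta}.$$
A deterministic code attains the upper bound.

**Theorem 2.** Let the source be additive with $H(S)<R<H(q_1)$, and put
$$f(\Delta)=\Delta^{-3(1+r)/2}\,2^{-\Delta E_b(R)}.$$

(a) Sequential random binning is an ignorant encoder with $P(\mathcal E,\Delta)\le Cf(\Delta)$ for all $\Delta\ge1$.

(b) Every ignorant encoder with $P(\mathcal E,\Delta)=O(f(\Delta))$ has $P(\mathcal E,\Delta)\asymp f(\Delta)$. In particular, none achieves $o(f(\Delta))$.

(c) Even when the encoder may depend on $\Delta$, for all large $\Delta$,
$$P_{si}(\Delta)\ge2^{-\Delta E_b(R)-C\Delta^{1/3}\log\Delta}.$$

**Theorem 3.** Let $t\mapsto Q_t$ be a step function from $[0,u]$ to joint laws, and put $Q_t=p$ outside $[0,u]$. If $\int_0^uh(Q_t)\,dt>(u+1)R$, then
$$E_{si}(R)\le\max_t\Big\{\int_0^tD_x(Q_s)\,ds+\int_{t-1}^tD_y(Q_s)\,ds\Big\}.\tag{2}$$

Constant paths with $u=1/\alpha$ give exactly (1). Nonconstant paths do strictly better.

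**Corollary 1.** Suppose that $p$ is strictly positive, that $X$ and $Y$ are dependent, and that $\sum_yp(y|x)\log p(x|y)$ is not constant in $x$. Then $E_{si}(R)<E^u_{si}(R)$ for all $R>H(X|Y)$ sufficiently close to $H(X|Y)$.

## III. Application and numeric example

In the encryption problem of [18], $S$ is the plaintext, $Y$ is a one-time pad, and $X$ is the ciphertext. Condition (A) holds. The least delay at which an informed encoder reaches error probability $\varepsilon$ is therefore
$$\frac{\log(1/\varepsilon)}{\rho R}+O(1).$$
An optimal compressor that sees only the ciphertext and serves all delays needs
$$\frac{\log(1/\varepsilon)-\frac32(1+r)\log\log(1/\varepsilon)}{E_b(R)}+O(1).$$

The example in [1] has $p_S=(0.65,0.175,0.175)$ and $R=3/2$. Here $q_r=(\frac12,\frac14,\frac14)$, so $1+r=\log\frac{26}7$ and $E_b(R)=\frac12\log\frac{100}{91}$. Numerically, $\rho\approx2.57$. With rounded parameters, the two orders are $2^{-3.86\Delta}$ and $\Delta^{-2.84}2^{-0.068\Delta}$.

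For the other case of Theorem 1, let $X$ be a bit and let $Y$ be $X$ passed through an erasure channel with erasure probability in $(0,1)$. A fair bit satisfies (B), so $\gamma=0$. A biased bit satisfies neither condition, so $\gamma=\rho/2$.

## IV. Encoders with side-information

This section proves Theorem 1. Put $\beta=1+\rho$ and $L=R\Delta$. On the support of $p$, define
$$q(x|y)=\frac{p(x|y)^{1/\beta}}{Z(y)},\qquad \xi(x,y)=-\log q(x|y)-R,\qquad \lambda(y)=Z(y)^\beta2^{-\rho R}.$$
The choice of $\rho$ gives $\mathbb E\lambda(Y)=1$. Hence
$$Q(x,y)=p(y)\lambda(y)q(x|y)=p(x,y)2^{\rho\xi(x,y)}$$
is a distribution. With $W_m=\sum_{i\le m}\xi(X_i,Y_i)$ and $\Lambda_m=\prod_{i\le m}\lambda(Y_i)$,
$$q(X_1^m|Y_1^m)=2^{-W_m-Rm},\qquad p(X_1^m|Y_1^m)=\Lambda_m2^{-\beta W_m-Rm}.\tag{3}$$

The function $\xi$ is not identically zero, since that would force $H(X|Y)=R$. So $\theta\mapsto\mathbb E2^{\theta\xi}$ is strictly convex and equals one at $0$ and at $\rho$. It follows that $\mathbb E\xi<0<\mu:=\mathbb E_Q\xi$ and $\mathbb E2^{\rho\xi/2}<1$. Write $\xi_+=\max\xi$.

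Under $Q$ the walk $W$ has positive drift. Its number $N_j$ of visits to $[j,j+1)$ therefore has a geometric tail, uniformly in $j$. For every $g>0$,
$$\sum_{m\ge0}\Pr(2^{W_m}>g)\le\sum_{j\ge\lfloor\log g\rfloor}2^{-\rho j}\,\mathbb E_QN_j\le Cg^{-\rho}.\tag{4}$$

### A. Achievability

The encoder runs an arithmetic code for $q$, the tilted law used for buffer overflow in [8]. When the backlog nears the deadline, it switches to a batch code that looks ahead in $Y$.

**Lemma 1.** There is an $\epsilon\in(0,\frac14)$ such that the following holds for every constant $K>0$ and all large $\Delta$. Put $N=\lfloor\Delta/2\rfloor$. If $Y_1^N$ is known at both ends, there is a code for $X_1^N$ of length $B=\lfloor RN-K\rfloor$ that drops a random number $J$ of initial symbols and satisfies:

1. For $m>J$, the symbol $X_m$ is determined by the first $\lfloor Rm+\epsilon L-K\rfloor$ bits, or by all $B$ bits if that is fewer.
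2. $\mathbb EJ\le C\Delta^{-\gamma}2^{-\rho\epsilon L}$.

*Proof:* See Appendices A and B.

*1) The code.* Time is divided into cycles. Fix a constant $A\ge3$, to be chosen below, and put $m_0=\lceil(A+1)/R\rceil$. A cycle that starts after time $t_0$ puts its bits in the slots following slot $\lfloor(t_0+m_0)R\rfloor$. Unused slots hold zeros.

Count time from $t_0$. By time $m$, at most $(Rm-A)^+$ bits of the cycle are due. By time $m+\Delta$, at least $d_m=\lfloor R(m+\Delta-m_0)\rfloor$ slots of the cycle have been received.

After $m$ symbols, the encoder holds an interval $I$, initially $[0,1)$. Let $\hat I$ be the smallest dyadic interval containing $I$. The transmitted bits are the binary digits of $\hat I$. Define
$$b=-\log|I|-Rm,\qquad a=-\log|\hat I|-Rm\le b.$$
Thus $b$ measures the backlog, and all bits that are due are available if $a\ge-A$. There are two kinds of step.

*Ordinary step, taken if $b<(1-\epsilon)L$.* Split $I$ into consecutive pieces in the proportions $q(\cdot|Y_{m+1})$. Keep the piece belonging to $X_{m+1}$ and shrink it to the grid $2^{-d_{m+1}}\mathbb Z$. Increase $m$ by one, and then proceed as follows.

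- If $b\le-2$, the interval contains a dyadic interval of length $2^{-\lfloor Rm\rfloor}$. Send the digits of that interval and end the cycle. They fit before the first slot of the next cycle.
- If $b>-2$ and $a<-A$, cut $I$ at the midpoint of $\hat I$ and keep the longer part.

The part kept in a cut has a dyadic point as an endpoint and lies in one half of the old $\hat I$. Afterwards $|\hat I|\le2|I|$, so $a\ge b-1>-3$.

*Batch step, taken if $b\ge(1-\epsilon)L$.* Replace $I$ by a dyadic subinterval of length at least $|I|/4$. Append to its digits the codeword of Lemma 1 for the next $N$ symbols, and increase $m$ by $N$. This changes $b$ by an amount between $-K-1$ and $2-K$, and leaves $a=b$.

*2) Only dropped symbols are decoded wrongly.* Shrinking to the grid increases $b$ by at most $C2^{-\epsilon L}$. The first $d_{m+1}$ digits name a grid cell inside the piece that was kept. So a symbol handled by an ordinary step is recovered by its deadline.

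An ordinary step raises $b$ by at most $\xi_++2$. Hence, for $K\ge2$, every batch starts with $b\le(1-\epsilon)L+\xi_++2$. At that moment more than $R(m+N)$ digits are already fixed, so the encoder has time to wait for the whole batch.

If $K\ge Rm_0+\xi_++5$, at least $Rk+\epsilon L-K$ slots of the batch have arrived by the deadline of its $k$th symbol. By then the decoder also has the side-information for the batch. The whole batch codeword arrives before the deadline of the next symbol, so the decoder can continue to track $I$.

*3) Batches are rare.* We must control the losses from rounding and cutting, which are the usual obstacles to arithmetic coding with bounded delay [9]. Choose $\theta\in(0,\epsilon)$ so small that
$$\kappa:=\max\Big\{2^{\theta R}\,\mathbb E_Q\max_xq(x|Y),\ \mathbb E_Q2^{-\theta\xi}\Big\}<1.$$
This is possible because $M\ge2$ and $\mu>0$. Put $K_1=2^{\rho+1}$ and $K_2=(2^{\theta(R+1)}K_1+1)/(1-\kappa)$, and define
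$$\Phi=2^{\rho b}(1+K_1u+K_2v),\qquad u=2^{-\theta(a+A)},\quad v=2^{-\theta(b+A)}.$$
Set $\Phi=0$ once the cycle has ended. At the start of every step, $u,v\le1$. We show that $\Phi$ is a supermartingale.

Consider splitting and shrinking, and use primes for the new values. We have $b'=b+\xi+o(v)$ uniformly as $\Delta\to\infty$, because $\theta<\epsilon$. Also $v'\le2^{-\theta\xi}v$.

For each $y$, at most one piece has the midpoint of $\hat I$ in its interior. For that piece, $u'\le2^{\theta R}u$. Every other piece lies in a dyadic interval of length at most $2|I|$, so it has $u'\le2^{\theta(R+1)}v$. The factor $2^{\rho\xi}$ changes $p$ into $Q$, and therefore
$$\mathbb E\Phi'\le2^{\rho b}(1+o(v))\big[1+\kappa K_1u+(K_2-1)v\big]\le\Phi$$
for large $\Delta$.

Just before a cut, $u>1$ and so $\Phi\ge K_12^{\rho b}$. Just after it, $\Phi$ is at most
$$2^{\rho(b+1)}\big(1+(K_1+K_2)2^{-\theta(A-3)}\big).$$
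Choose $A$ so that the last factor is at most two. Then a cut does not increase $\Phi$.

Finally, choose $K$ so large that a batch step at least halves $\Phi$. Each batch then lowers $\Phi$ by at least $\frac122^{\rho(1-\epsilon)L}$. The initial value of $\Phi$ is bounded, so a cycle contains at most $C2^{-\rho(1-\epsilon)L}$ batches on average.

*4) The error probability.* Each batch uses fresh symbols. By Lemma 1, a cycle drops at most $C\Delta^{-\gamma}2^{-\rho L}$ symbols on average. Whether a cycle starts after $t_0$ is decided by the first $t_0$ pairs. Hence, for every $i$,
$$\Pr(X_i\text{ is dropped})\le\sum_{t_0<i}\Pr(\text{a cycle drops its }(i-t_0)\text{th symbol})\le C\Delta^{-\gamma}2^{-\rho L}.\qquad\blacksquare$$

### B. Converse

Fix an encoder and its optimal decoders. For a starting time $t$, form $W$ and $\Lambda$ from the symbols after $t$. For a large level $T$, let $\tau$ be the first $m$ with $W_m\ge T$, and put
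$$\mathcal M=\{m:|m-T/\mu|\le K\sqrt T\}.$$
Let $A_t$ be the event that
$$\tau\in\mathcal M,\qquad W_m\ge\tfrac12\mu m-K\ \text{ for } m\le\tau,\qquad W_m\le W_\tau\ \text{ for } m\ge\tau.$$

For a sufficiently large constant $K$, the first two conditions have $Q$-probability at least $\frac12$, by the central limit theorem and the law of large numbers. Under $p$ the drift is negative, so the third has a fixed positive conditional probability. Since $W_\tau\le T+\xi_+$, changing measure up to time $\tau$ gives
$$\Pr(A_t)\ge c_12^{-\rho T}.\tag{5}$$

Now fix the common randomness, $X_1^t$, and the entire sequence $Y$. Consider the words $x_{t+1}^{t+m}$ that have $\tau=m\in\mathcal M$ and are decoded without error for at least one continuation. To each word attach the bits sent during $(t,t+m+\Delta]$ for one such continuation. This string has length at most $Rm+L+1$.

If one string is a prefix of another, the two words agree up to the length of the shorter word. They then coincide, because $\tau$ is a first-passage time. Kraft's inequality thus gives $\sum2^{-Rm}\le2^{L+1}$, summed over these words. By (3),
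$$\Pr(\tau\in\mathcal M,\text{ no error in }(t,t+\tau])\le2^{L+1-\beta T}\,\mathbb E\Lambda^*,\tag{6}$$
where $\Lambda^*$ is the largest $\Lambda_m$ over those $m\in\mathcal M$ that $\tau$ can equal given $Y$, and is zero if there are none.

We always have $\mathbb E\Lambda^*\le|\mathcal M|=O(\sqrt T)$. Under (A), $\Lambda_m\equiv1$. Under (B), $\tau$ is a function of $Y$, so $\mathbb E\Lambda^*=Q(\tau\in\mathcal M)\le1$. Take
$$T=L+(\gamma/\rho)\log\Delta+K'$$
with $K'$ a large constant. In every case (6) is then at most half the bound in (5). So with probability at least $\frac12c_12^{-\rho T}$, the event $A_t$ occurs and $(t,t+\tau]$ contains an error.

It remains to check that one error is not counted too often. Suppose that $A_t$ and $A_{t'}$ both occur, with $t<t'<t+\tau$. The walk started at $t$ reaches at least $W_{t'-t}+T$ and never exceeds $T+\xi_+$. Hence $\frac12\mu(t'-t)-K\le\xi_+$. Each position therefore lies in at most $C$ of these intervals. Summing over $t<n$ gives
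$$\tfrac12c_1n2^{-\rho T}\le C(n+\max\mathcal M)P(\mathcal E,\Delta).$$
Let $n\to\infty$ to obtain $P(\mathcal E,\Delta)\ge c\Delta^{-\gamma}2^{-\rho L}$. $\blacksquare$

## V. No side-information at the encoder

### A. Feed-forward decoders

We use the feed-forward device of Pinsker [11], as developed in [12] and [1]. For $i\le t$, let $\hat X_{i,t}$ be the MAP estimate of $X_i$ from the bits sent by time $t$, the true past $X_1^{i-1}$, the symbols $Y_i^t$, and the common randomness. Let $F_{i,t}$ be its error event.

Given $X_1^{i-1}$, the block $Y_1^{i-1}$ is independent of all the other variables just listed and of $X_i$. Omitting it loses nothing, so
$$\Pr(F_{i,t})\le P(\mathcal E,t-i).\tag{7}$$
Apart from the common randomness, $F_{i,t}$ depends only on $(X_1^t,Y_i^t)$.

**Lemma 2.** Let the source be additive. Fix $\ell_0\le n$ and times $t_i\in[i,n]$ for $i\le n-\ell_0$. Then $\phi_i(s)=\Pr(F_{i,t_i}\mid S_1^n=s)$ depends only on $s_i^{t_i}$. Every set $\mathcal A$ of possible words of length $n$ satisfies
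$$|\mathcal A|\le2^{Rn}|\mathcal X|^{\ell_0}+\sum_{i\le n-\ell_0}\ \sum_{s\in\mathcal A}\phi_i(s).$$

*Proof:* The first claim holds because $X$ is independent of $S$. For the second, fix $Y_1^n$ and the common randomness. A word that causes none of the errors can be reconstructed successively from the bits and its last $\ell_0$ symbols. There are at most $2^{Rn}|\mathcal X|^{\ell_0}$ such words. Apply the union bound to the other words and average. $\square$

### B. The associated random walk

In Subsections B–E and Appendix C, write $q=q_r$, $\beta=1+r$ and $E=E_b(R)$. For a word $s$ over the support of $p_S$, put $V_m=\sum_{i\le m}(-\log q(s_i)-R)$. Then
$$q(s_1^m)=2^{-Rm-V_m},\qquad p_S(s_1^m)=q(s_1^m)\,2^{-mE-rV_m}.\tag{8}$$
Under $q$, the walk $V$ has bounded, centered, nondegenerate increments.

We use three estimates from the appendix of Aïdékon and Shi [16], valid for centered walks of finite positive variance. The first two are
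$$q(v\le V_n\le v+1)\le\frac C{\sqrt{n+1}},\qquad q\Big(\min_{j\le n}V_j\ge-x\Big)\le\frac{C(1+x)}{\sqrt{n+1}}\quad(x\ge0),$$
and they also hold for $-V$.

These have the following consequence. Divide the steps into three consecutive groups of sizes $n_1,n_2,n_3$. Require the partial sums of the first group to stay above $-x$, those of the last group read backwards to stay below $x'\ge0$, and the total to lie in a given unit interval. Conditioning on the outer groups shows that this has probability at most
$$\frac{C(1+x)(1+x')}{\sqrt{(n_1+1)(n_2+1)(n_3+1)}}.\tag{9}$$

The third estimate is Lemma A.3 of [16]. There is a $C_0$ such that, for all large $k$ and all $0\le a\le\sqrt k$,
$$q\Big(\min_{j\le k}V_j\ge0,\ \min_{k<j\le2k}V_j\ge a,\ V_{2k}\le a+C_0\Big)\ge c\,k^{-3/2}.\tag{10}$$
That lemma is stated for an arbitrary nonnegative sequence $a_k=O(\sqrt k)$, which gives the uniformity in $a$.

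### C. Achievability: Theorem 2(a)

**Lemma 3.** Let a deterministic causal encoder map words of length $m$ to $k_m$ bits, where $|k_m-Rm|\le1$. Let $\pi(\sigma)$ be the probability that $S_1^n$ is mapped to $\sigma$. Then
$$\sum_\sigma\sqrt{\pi(\sigma)}\le C\,2^{n(R-E)/2}\,n^{-3\beta/4},$$
with $C$ independent of the encoder.

*Proof:* See Appendix C.

In sequential random binning [2], the bits sent at time $t$ are drawn uniformly and independently for each possible prefix $x_1^t$. Fix $X_1^{i-1}$ and $Y_i^t$, and put $n=t-i+1$. The bits sent at times $i,\dots,t$ are then a causal function of $S_i^t$.

Let $\pi_s(\sigma)$ be the part of $\pi(\sigma)$ that comes from $S_i=s$. For $s\ne s'$, the variables $\pi_s(\sigma)$ and $\pi_{s'}(\sigma)$ are independent over the choice of code. Their laws do not depend on $\sigma$. The Bhattacharyya bound and Lemma 3 give
$$\Pr(F_{i,t})\le\sum_{s\ne s'}\sum_\sigma\mathbb E\sqrt{\pi_s(\sigma)}\;\mathbb E\sqrt{\pi_{s'}(\sigma)}\le|\mathcal X|^22^{-k_n}\Big(\mathbb E\sum_\sigma\sqrt{\pi(\sigma)}\Big)^2\le Cn^{-3\beta/2}2^{-nE}.$$

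At time $t$, the actual decoder applies the rules $\hat X_{1,t},\hat X_{2,t},\dots$ in turn, using its own outputs in place of the true past. It errs on $X_i$ only if $F_{j,t}$ occurs for some $j\le i$. Summing the last bound over $n>\Delta$ proves (a). $\blacksquare$

### D. Converse for a single encoder: Theorem 2(b)

Put $\epsilon_\ell=P(\mathcal E,\ell-1)\,\ell^{3\beta/2}2^{\ell E}$. By assumption, $\epsilon_\ell\le K$ for some $K$. We show that $\liminf\epsilon_\ell>0$.

Let $n=2k$ and $a=\frac32\log k+x$, where $x\ge0$ is a constant. Let $\mathcal A$ be the set of words described in (10). By (8), for large $k$,
$$2^{-Rn}|\mathcal A|=\mathbb E_q[2^{V_n};\mathcal A]\ge c\,2^x.$$

Apply Lemma 2 with every $t_i=n$. Consider position $j+1$, and put $\ell=n-j$ and $U=V_n-V_j$. Equations (7) and (8) give
$$\mathbb E_q[\phi_{j+1}2^{-rU}]\le\epsilon_\ell\,\ell^{-3\beta/2}.$$
Let $\chi_j(u)$ be the $q$-probability that $V_1,\dots,V_j$ obey the constraints of $\mathcal A$ and that $V_j+u\in[a,a+C_0]$. The function $\phi_{j+1}$ involves only the last $\ell$ symbols. Therefore
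$$2^{-Rn}\sum_{s\in\mathcal A}\phi_{j+1}(s)\le C\,2^a\,\epsilon_\ell\,\ell^{-3\beta/2}\sup_u2^{ru}\chi_j(u).\tag{11}$$

Suppose first that $j\le k$. Then $\chi_j(u)$ vanishes for $u>a+C_0$. For the other $u$, (9) with three nearly equal groups gives
$$\chi_j(u)\le C(1+a+C_0-u)(j+1)^{-3/2}.$$
Since $\ell\ge k$, the right side of (11) is at most $C2^{\beta x}\epsilon_\ell(j+1)^{-3/2}$.

Suppose next that $j>k$. Now $\chi_j(u)$ vanishes for $u>C_0$. Use (9) with $n_3=j-k-1$ and the other two groups nearly equal:
$$\chi_j(u)\le C(1+C_0-u)\,k^{-1}(k-\ell)^{-1/2}.$$
The right side of (11) is then at most $CK2^x\ell^{-3/2}\sqrt{k/(k-\ell)}$. Its sum over $\ell_0<\ell<k$ is at most $CK2^x\ell_0^{-1/2}$.

Lemma 2 now yields, with $c$ and $C$ independent of $x$ and $\ell_0$,
$$c\,2^x\le|\mathcal X|^{\ell_0}+CK2^x\ell_0^{-1/2}+C2^{\beta x}\sum_{j=0}^k\frac{\epsilon_{n-j}}{(j+1)^{3/2}}.$$
Choose $\ell_0$, and then $x$, so that each of the first two terms on the right is at most $c2^x/3$. The final sum is then bounded away from zero for all large even $n$.

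Because $\epsilon_\ell\le K$, there are constants $j_0$ and $c'>0$ such that $\epsilon_{n-j}\ge c'$ for some $j\le j_0$. Given a large $\ell$, take the even $n$ in $\{\ell+j_0,\ell+j_0+1\}$. Monotonicity of $P(\mathcal E,\cdot)$ then bounds $\epsilon_\ell$ away from zero. $\blacksquare$

### E. Encoders that know the deadline: Theorem 2(c)

Put $m=\lceil\Delta^{2/3}\rceil$ and $C_1=|\mathcal X|+1$. Start from a type of length $m$ nearest to $q$. By changing $O(\log m)$ symbols, obtain a type class on which
$$(C_1+1)\log m\le V_m\le(C_1+1)\log m+C.$$
For large $m$, this class has $q$-probability at least $m^{-C_1}$.

Remove its words with $\max_j|V_j|>C\sqrt{m\log m}$. If this $C$ is large enough, Hoeffding's inequality shows that the remaining set $\mathcal B$ has $q(\mathcal B)\ge\frac12m^{-C_1}$. By (8), $|\mathcal B|\ge2^{Rm+1}$.

Take $k=\lceil\Delta\log|\mathcal X|\rceil+1$ and apply Lemma 2 with $\mathcal A=\mathcal B^k$, $n=km$, $\ell_0=\Delta$ and $t_i=i+\Delta$. We have $|\mathcal A|\ge2\cdot2^{Rn}|\mathcal X|^\Delta$. So some $\phi_i$ has mean at least $1/(2n)$ under the uniform law on $\mathcal A$.

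The window $[i,i+\Delta]$ meets at most $\Delta/m+2$ of the $k$ blocks. Under the uniform law on $\mathcal A$, its distribution is therefore at most $2^{O(\Delta^{1/3}\log\Delta)}$ times $q$. The increment of $V$ across the window is
$$O\big((\Delta/m)\log m+\sqrt{m\log m}\big)=O(\Delta^{1/3}\log\Delta).$$
By (8), $\Pr(F_{i,i+\Delta})\ge2^{-\Delta E-O(\Delta^{1/3}\log\Delta)}$. Equation (7) completes the proof. $\blacksquare$

### F. General sources: Theorem 3

This is the argument of [1] with a test distribution that varies in time. We may assume that every $Q_t$ is absolutely continuous with respect to $p$. Put $n=\lfloor u\Delta\rfloor$, and run the system with independent pairs, the $i$th having law $Q_{i/\Delta}$.

Let $\Theta_i=X_i-\hat X_{i,i+\Delta}$ modulo $|\mathcal X|$. The word $X_1^n$ can be recovered successively from $\Theta_1^n$, the side-information, the common randomness, and the bits sent by time $n+\Delta$. Hence
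$$\sum_{i\le n}H(\Theta_i)\ge\sum_{i\le n}h(Q_{i/\Delta})-(n+\Delta)R\ge c\Delta.$$
By Fano's inequality, some $F_{i,i+\Delta}$ has probability at least a constant $\delta>0$ under the test distribution.

That event involves only $X_1^{i+\Delta}$, $Y_i^{i+\Delta}$ and the common randomness. The log-likelihood ratio of these variables is a sum of $O(\Delta)$ independent bounded terms. Its mean is at most $\Delta\Gamma+O(1)$, where $\Gamma$ is the right side of (2). Chebyshev's inequality gives
$$\Pr(F_{i,i+\Delta})\ge\tfrac\delta2\,2^{-\Delta\Gamma-O(\sqrt\Delta)}$$
under the true law. Now use (7). $\blacksquare$

Corollary 1 is proved in Appendix D.

## VI. Conclusions

With an informed encoder, the fixed-delay error probability is now known up to a constant factor for all sources and all nontrivial rates. With encrypted data and an ignorant encoder that serves every delay, the same is true below the critical rate, and random binning is optimal to that precision.

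Two questions are not settled here, and both concern ignorant encoders designed for one deadline. For additive sources, Theorem 2(c) leaves room for a gain of at most $2^{O(\Delta^{1/3}\log\Delta)}$ over random binning. We do not know whether any unbounded gain is possible. For asymmetric sources, Corollary 1 rules out (1) as the value of $E_{si}(R)$, but we do not claim that (2) is tight.

## Appendix A. Ranking words of all lengths

The notation is that of Section IV. Fix $y_1^N$. Give each possible word $x_1^m$, $1\le m\le N$, the score $w(x_1^m)=2^{Rm}p(x_1^m|y_1^m)$. Define its weighted rank by
$$G(x_1^m)=\sum_{k=1}^N2^{-Rk}\,\big|\{\tilde x_1^k:w(\tilde x_1^k)\ge w(x_1^m)\}\big|.$$
This extends the guessing rank of [10] to words of different lengths. Looking at the lowest-scoring word with $G\le g$ shows that
$$\sum_m\ \sum_{x_1^m:\,G(x_1^m)\le g}2^{-Rm}\le g.\tag{12}$$

**Lemma 4.** For all $N\ge1$ and $g\ge2$,
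$$\sum_{m\le N}\Pr(G(X_1^m)>g)\le C(\log g)^{-\gamma}g^{-\rho}.$$

*Proof:* Given $Y$, draw independent $\tilde X_i\sim q(\cdot|Y_i)$. Let $\tilde W$ be their walk, and let $\tilde{\mathbb E}$ average over them alone. By (3),
$$G(X_1^m)=\sum_{k\le N}\tilde{\mathbb E}\big[2^{\tilde W_k};\ \tilde W_k\le\sigma_{k,m}\big],\qquad \sigma_{k,m}=W_m+\tfrac1\beta\log\frac{\Lambda_k}{\Lambda_m}.\tag{13}$$

*Suppose that (A) holds.* Then $\lambda\equiv1$, and $Y$ has the same law under $p$ and $Q$. Put
$$\Gamma_j=\tilde{\mathbb E}\sum_k2^{-|\tilde W_k-j|}.$$
If $W_m\in[j,j+1)$, then $G(X_1^m)\le2^{j+2}\Gamma_j$.

Under $Q$, every moment of $N_j$ is bounded uniformly in $j$. By the inequalities of Jensen and Minkowski, the same holds for $\Gamma_j$. Changing measure and applying the inequalities of Markov and Cauchy–Schwarz, the required sum is at most
$$\sum_{j\in\mathbb Z}2^{-\rho j}\,\mathbb E_Q[N_j;\ \Gamma_j>g2^{-j-2}]\le C\sum_{j\in\mathbb Z}2^{-\rho j}\min\{1,(2^j/g)^\beta\}\le Cg^{-\rho}.$$

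*Suppose that (A) fails.* Let $\nu_k$ count the $i\le k$ for which $p(\cdot|Y_i)$ is not uniform on its support. Apply the Berry–Esseen theorem to these summands. Given $Y$, the variable $\tilde W_k$ then falls in any unit interval with probability at most $C(1+\nu_k)^{-1/2}$. So the $k$th term of (13) is at most $C2^{\sigma_{k,m}}(1+\nu_k)^{-1/2}$.

Put $U_l=2^{W_l}(1+\nu_l)^{-1/2}$. We claim that, for all $g>0$,
$$\sum_l\Pr(U_l>g)\le\psi(g):=Cg^{-\rho}\big(\log(2+g)\big)^{-\gamma}.\tag{14}$$
If (B) holds or $g\le2$, this follows from (4).

Otherwise, $U_l>g$ forces $l\ge(\log g)/\xi_+$. Choose $c,c'>0$ with $Q(\nu_l<cl)\le2^{-c'l}$. The outcomes with $\nu_l\ge cl$ have $2^{W_l}>g\sqrt{c(\log g)/\xi_+}$, so (4) bounds their contribution by $\psi(g)$. The other outcomes contribute at most
$$g^{-\rho}\sum_{l\ge(\log g)/\xi_+}2^{-c'l},$$
which is of smaller order. This proves (14).

Now put $l=\min(k,m)$ and $j=|k-m|$. The $k$th term of (13) is at most $CU_l\zeta$, where
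$$\zeta=\prod_{i=l+1}^{l+j}\lambda(Y_i)^{1/\beta}\quad(k\ge m),\qquad \zeta=\prod_{i=l+1}^{l+j}2^{\xi(X_i,Y_i)}\lambda(Y_i)^{-1/\beta}\quad(k<m).$$
In both cases $\zeta$ is independent of $U_l$ and at most $C^j$. Moreover $\mathbb E\zeta^\rho\le\kappa_0^j$, where
$$\kappa_0=\max\{\mathbb E\lambda^{\rho/\beta},\ \mathbb E\lambda^{1/\beta}\}.$$
Since $\lambda$ is nonconstant with mean one, $\kappa_0<1$.

Choose $\eta>0$ with $2^{\eta\rho}\kappa_0<1$. If $G(X_1^m)>g$, some term of (13) exceeds $cg2^{-\eta|k-m|}$. Fix $k-m$, sum over $l$ using (14), and then sum over $k-m$. The result is at most
$$\sum_{k-m\in\mathbb Z}\mathbb E\,\psi\big(cg2^{-\eta j}/\zeta\big)\le Cg^{-\rho}(\log g)^{-\gamma}\sum_{j\ge0}(1+j)^\gamma(2^{\eta\rho}\kappa_0)^j.$$
The series converges. $\square$

## Appendix B. Proof of Lemma 1

The codeword starts with a prefix-free description of $J=j$, of length $\ell_j\le2\log(j+1)+1$. For each $j$, form the rank $G$ on positions $j+1,\dots,N$, and put
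$$g_j=2^{\epsilon L+Rj-K-\ell_j-2}.$$
Accept $x_{j+1}^N$ if all its nonempty prefixes have $G\le g_j$ and
$$-\log q(x_{j+1}^N|y_{j+1}^N)\le B-\ell_j-1.$$
Let $J$ be the first $j$ for which $X_{j+1}^N$ is accepted. For large $\Delta$, the empty word at $j=N$ is accepted.

Fix $j$. There are at most $2^{B-\ell_j-1}$ accepted words. The $m$th retained symbol must be determined by
$$d'_m=\lfloor R(j+m)+\epsilon L-K\rfloor-\ell_j$$
bits after the header. Since $2^{-d'_m}\le2^{-Rm}/(2g_j)$, equation (12) shows that the sum of $2^{-d'_m}$ over all prefixes of accepted words is at most $\frac12$.

List the accepted words lexicographically, and give them successive dyadic intervals of length $2^{-(B-\ell_j)}$, starting at zero. Whenever a new prefix of length $m$ begins and $d'_m<B-\ell_j$, first advance to a multiple of $2^{-d'_m}$. The intervals and the gaps each have total length at most $\frac12$, so everything fits in $[0,1)$. Different prefixes of length $m$ are separated by the first $\min\{d'_m,B-\ell_j\}$ digits. This proves property 1.

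By Lemma 4, the rank test fails at $j$ with probability at most
$$C\Delta^{-\gamma}2^{-\rho\epsilon L}\,2^{-\rho Rj}(j+1)^{2\rho}.$$
By Chernoff's bound, the length test fails with probability at most
$$C\big(\mathbb E2^{\rho\xi/2}\big)^{N-j}\,2^{-\rho Rj/2}(j+1)^\rho.$$
For large $\Delta$ this is at most $2^{-c\Delta}$, with $c$ independent of $j$, $\epsilon$ and $K$. Choose $\epsilon<\min\{\frac14,c/(2\rho R)\}$. Since $\mathbb EJ=\sum_j\Pr(J>j)$, summing the two failure bounds proves property 2. $\square$

## Appendix C. Proof of Lemma 3

For branching random walks, the tail bound (15) below is Proposition 2.1 of Madaule [17], and the corresponding moment exponent is due to Hu and Shi [14]. We need it for the tree defined by an arbitrary encoder. The proof below uses only conditional first moments.

Draw $\sigma$ uniformly from $\{0,1\}^{k_n}$. Call a word *alive* if its encoding is a prefix of $\sigma$. Write $V(z)$ for the final value of the walk of a word $z$.

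By (8), a word $z$ is alive with probability at most $2q(z)2^{V(z)}$. Given that $z$ is alive, an extension $zw$ is alive with probability at most $4q(w)2^{V(w)}$. Also
$$\pi(\sigma)=2^{-n(R+E)}\Omega,\qquad \Omega=\sum_{z\text{ alive},\ |z|=n}2^{-\beta V(z)}.$$
We show that
$$\Pr\big(\Omega>2^{\beta x}n^{-3\beta/2}\big)\le C(1+x)2^{-x}\qquad(x\ge0).\tag{15}$$
Since $\beta<2$, integrating (15) gives $\mathbb E\sqrt\Omega\le Cn^{-3\beta/4}$, which is the lemma.

Put $a=\frac32\log n-x$ and $n_0=\lceil n/2\rceil$. The words whose walk first goes below $-x$ at their last symbol form a prefix-free set. So the probability that any of them is alive is at most $2^{1-x}$.

Outside this event, split every alive word of length $n$ at the first time $m$ at which its walk attains its minimum over $[n_0,n]$. This gives
$$\Omega=\sum_z2^{-\beta V(z)}\Omega_z.$$
Here $z$ ranges over alive words of length $m\in[n_0,n]$ whose walk stays at or above $-x$ and has $V_j>V_m$ for $n_0\le j<m$. The quantity $\Omega_z$ is the sum of $2^{-\beta V(w)}$ over alive extensions $zw$ of length $n$ for which the walk of $w$ stays nonnegative. The left side of (15) is therefore at most
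$$2^{1-x}+\mathbb E\sum_z\min\{1,\ 2^{\beta(a-V(z))}\Omega_z\}.\tag{16}$$

Group the words $z$ by $m$ and by the integer $d$ for which $V(z)\in[a-d,a-d+1)$. By (9) with $n_3=m-n_0$, the expected size of a group is at most
$$C(1+x)\,2^{a-d}\,n^{-1}(m-n_0+1)^{-1/2}.$$

Put $k=n-m+1$. By (9) again, the $q$-probability that the walk of $w$ stays nonnegative and ends in $[i,i+1)$ is at most $C(1+i)k^{-3/2}$. Given that $z$ is alive, its term in (16) thus has expectation at most
$$\min\Big\{1,\ Ck^{-3/2}\sum_{i\ge0}(1+i)2^i\min\{1,2^{\beta(d-i)}\}\Big\}.$$
For $d<0$ this is at most $Ck^{-3/2}2^{\beta d}$. For $d\ge0$ it is at most
$$\min\{1,\ Ck^{-3/2}(1+d)2^d\}\le Ck^{-5/4}(1+d)2^{5d/6}.$$
Multiplying by $2^{-d}$ and summing over $d$ gives at most $Ck^{-5/4}$. The expectation in (16) is therefore at most
$$C(1+x)\frac{2^a}{n}\sum_{m=n_0}^n(m-n_0+1)^{-1/2}(n-m+1)^{-5/4}\le C(1+x)\,2^an^{-3/2}=C(1+x)2^{-x}.\qquad\square$$

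## Appendix D. Proof of Corollary 1

Call the right side of (2) the *cost* of a path. It suffices to find a path that satisfies the strict entropy condition of Theorem 3 and has cost at most $E^u_{si}(R)$. Indeed, $D_x$ and $D_y$ are convex and vanish at $p$. Mixing such a path with a small amount of $p$ preserves the entropy condition and lowers the bound by a factor less than one.

Let $Q^r(x,y)$ be proportional to
$$p(y)\,p(x|y)^{1/(1+r)}\Big(\sum_{x'}p(x'|y)^{1/(1+r)}\Big)^r.$$
This is the unique minimizer of $D(Q\|p)$ subject to $h(Q)\ge h(Q^r)$, and $h(Q^r)=E_0'(r)$. Under the hypotheses, $E_0''(0)>0$. At $r=0$, the derivative of $Q^r_X(x)$ is a positive multiple of
$$p(x)\Big(-\sum_yp(y|x)\log p(x|y)-H(X|Y)\Big).$$
By hypothesis this is nonzero for some $x$. Thus $Q^r_X\ne p_X$ for all small $r>0$.

Testing (1) with $Q^r$ and $\alpha$ a small multiple of $r$ shows that $E^u_{si}(R)\to0$ as $R\downarrow H(X|Y)$. The feasible $\alpha$ are bounded. So, for $R$ close to $H(X|Y)$, a minimizing sequence in (1) has a limit point $(Q^*,\alpha)$ with $Q^*$ close to $p$ and $\alpha\le\frac12$. In particular, $X$ and $Y$ are dependent under $Q^*$. There are two cases.

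*Case 1: $D_x(Q^*)>0$.* Then $\alpha>0$. With $u=1/\alpha\ge2$,
$$uh(Q^*)\ge(u+1)R,\qquad uD_x(Q^*)+D_y(Q^*)\le E^u_{si}(R).$$
Start with the constant path $Q^*$. On $[0,\frac12]$, replace it by $(1-\eta)Q^*+\eta Q_X^*Q_Y^*$. This leaves $D_x$ unchanged and strictly increases $h$, by concavity.

The expression in (2) changes only for $t\le\frac32$. There it is at most $\frac32D_x(Q^*)+D_y(Q^*)+o(1)$ as $\eta\to0$. A small $\eta$ gives the required path.

*Case 2: $D_x(Q^*)=0$.* Now $h(Q^*)\ge R$ and $0<D^*:=D(Q^*\|p)\le E^u_{si}(R)$. The law $Q^r$ with $h(Q^r)=R$ differs from $Q^*$, so its divergence is below $D^*$. Increasing $r$ slightly gives a law $Q'$ with $D(Q'\|p)\le D^*$ and $\delta:=h(Q')-R>0$.

Put $\kappa=\delta/(2\log|\mathcal X|)$. For $0<\epsilon\le1$, define
$$Q^{(\epsilon)}=(1-\kappa\epsilon)\big[(1-\epsilon)Q^*+\epsilon Q'\big]+\kappa\epsilon\,p.$$
Its $X$-marginal is within $O(\epsilon)$ of $p_X$. Together with convexity of the divergence and concavity of $h$, this gives a constant $K$ such that
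$$D_x(Q^{(\epsilon)})\le K\epsilon^2,\qquad D(Q^{(\epsilon)}\|p)\le(1-\kappa\epsilon)D^*,\qquad h(Q^{(\epsilon)})\ge R+\delta\epsilon/2.$$

Take $u=k$, an integer, and use $Q^{(\epsilon_j)}$ on the $j$th unit interval, where
$$\epsilon_j=\frac{\epsilon_0}{k+1-j},\qquad \epsilon_0=\min\{1,\kappa D^*/K\}.$$
The expression in (2) is linear between integers and nonincreasing after $t=k$. Since $\sum_{i<j}\epsilon_i^2\le\epsilon_0\epsilon_j$, its value at $t=j$ is at most
$$K\epsilon_0\epsilon_j+(1-\kappa\epsilon_j)D^*\le D^*.$$
Meanwhile,
$$\int_0^kh(Q_t)\,dt-kR\ge\frac{\delta\epsilon_0}2\sum_{j\le k}\frac1j,$$
which exceeds $R$ when $k$ is large. This is the required path. $\square$
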